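\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\i}{\mathbf i}
\renewcommand{\j}{\mathbf j}
\newcommand{\n}{\mathbf n}
\newcommand{\s}{\mathsf s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

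\begin{abstract}
B\'enard and Conway defined a signed count of the irreducible $\SU(2)$ representations of a link group with prescribed meridional traces. It is known to be a sum of signatures for knots and for two-component links with non-zero linking number. We prove such a formula for every link, at all traces allowed by the multivariable Alexander polynomial. We also extend the count to links in integral homology spheres, where the formula acquires a multiple of the Casson invariant. The main tool is a twist flow which turns a crossing change, even between different components, into a bifurcation problem.
\end{abstract}

\title{The B\'enard--Conway invariant of arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lin \cite{Lin} discovered that a signed count of the trace-free irreducible $\SU(2)$ representations of a knot group gives half the knot signature. Herald \cite{Herald} and Heusener and Kroll \cite{HK} showed that other meridional traces give the Levine--Tristram signatures. Herald's theorem, which is gauge-theoretic, applies to knots in homology spheres, where the Casson invariant also appears.

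B\'enard and Conway \cite{BC} extended Lin's count to oriented ordered links $L = L_1\cup\dots\cup L_m\subset S^3$. For $\alpha\in(0,\pi)^m$ and $\epsilon\in\{\pm1\}^m$, write
\[
\omega^\epsilon = \big(e^{2\i\epsilon_1\alpha_1},\dots,e^{2\i\epsilon_m\alpha_m}\big),
\]
and call $\alpha$ \emph{admissible} for $L$ if the multivariable Alexander polynomial satisfies $\Delta_L(\omega^\epsilon)\ne0$ for all $\epsilon$. For such $\alpha$, their invariant $h_L(\alpha)$ counts the irreducible representations in which the meridians of $L_i$ have trace $2\cos\alpha_i$. They expressed it in terms of the Cimasoni--Florens signature $\sigma_L$ \cite{CF} when $m=2$ and $\lk(L_1,L_2)=1$, and Liu and Saveliev \cite{LS} did so when $m=2$ and $\lk(L_1,L_2)\ne0$. We remove the restrictions on both the linking numbers and the number of components.

\begin{theorem}\label{T:sphere}
Let $L\subset S^3$ be an oriented ordered link with $m\ge1$ components. For every admissible $\alpha\in(0,\pi)^m$,
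\[
h_L(\alpha)\;=\;-\frac14\sum_{\epsilon\in\{\pm1\}^m}\sigma_L(\omega^\epsilon).
\]
\end{theorem}

Since $\sigma_L(\omega^{-\epsilon})=\sigma_L(\omega^\epsilon)$, this is the formula of \cite{BC,LS} when $m=2$.

The invariant $h_L$ is defined by presenting $L$ as a closed braid. A link in any integral homology sphere is a closed braid in an open book, and the definition carries over to give an integer $h(\beta,\alpha)$; see Definition \ref{D:h}. We will deduce Theorem \ref{T:sphere} from the following result. The Casson invariant $\lambda$ is normalized to equal $1$ on $(+1)$--surgery on the right-handed trefoil.

\begin{theorem}\label{T:main}
Let $L$ be an oriented ordered link with $m\ge 1$ components in an oriented integral homology sphere $Y$, presented as the closure of a braid $\beta$ in an open book with connected binding. For every admissible $\alpha$,
\begin{equation}\label{E:main}
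h(\beta,\alpha)\;=\;-2^{m+1}\lambda(Y)\,-\,\frac14\sum_{\epsilon\in\{\pm1\}^m}\sigma_L(\omega^\epsilon).
\end{equation}
In particular, $h(\beta,\alpha)$ depends only on $(Y,L)$ and $\alpha$.
\end{theorem}

As in \cite{Lin,HK,BC,LS}, the proof has an inductive step and a base case. The inductive step of \cite{BC,LS} changes crossings within one component. It therefore needs a base case in every link homotopy class, and it must avoid links with $\Delta_L=0$. In Section \ref{S:step} we handle all crossing changes. A full twist of two strands acts on representations as the time-one map of a twist flow of the kind studied by Goldman \cite{Goldman}. For generic $\alpha$ this flow is smooth everywhere, so the count can change only when irreducible representations bifurcate from reducible ones. The analogous bifurcations for knots with varying trace appear in \cite{FK,Herald,HK}. We find that the bifurcations match the changes in the signatures, and we get around links with $\Delta_L=0$ by inserting several twists at once. As a result, $h+\frac14\sum\sigma_L$ depends only on the homotopy classes of the components of $L$. The base case, in Section \ref{S:base}, is a link with the abelian invariants of a chain of Hopf links. Its count is independent of $\alpha$, and we compute it by letting $\alpha$ tend to zero.

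The following consequences are proved in Section \ref{S:proofs}. Parts (1) and (2) extend \cite[Theorem 1.2]{LS}, and part (3) extends the deformation theorem proved in \cite{BC} for two-component links with linking number one.

\begin{corollary}\label{C:main}
Let $L$ be a link with $m$ components in an integral homology sphere $Y$.
\begin{enumerate}
\item The invariant $h$ does not depend on the orientations of the components.
\item If $Y=S^3$ and $\det L\ne0$, then $h_L(\pi/2,\dots,\pi/2)=-2^{m-2}\,\xi(L)$, where $\xi(L)$ is the Murasugi signature \cite{Murasugi}.
\item Suppose that in every neighborhood of $\alpha_0\in(0,\pi)^m$ the sum $\sum_\epsilon\sigma_L(\omega^\epsilon)$ takes at least two values at admissible points. Then some abelian $\SU(2)$ representation of $\pi_1(Y\setminus L)$ with meridional traces given by $\alpha_0$ is a limit of irreducible representations.
\end{enumerate}
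\end{corollary}

We close with the relation to gauge theory, which our proofs do not use. Daemi and Scaduto \cite{DS} proved that the irreducible instanton homology of a link in $S^3$ with non-zero determinant has Euler characteristic $\chi(I(L))=2^{m-2}\xi(L)$. Thus
\[
h_L(\pi/2,\dots,\pi/2)=-\chi(I(L))
\]
for all such links, which confirms the relation expected in \cite{DS} and \cite{LS}. The theorem of \cite{LS} also forms the first part of Liu's thesis \cite{Liu}, which in addition uses gauge theory. We have not been able to consult that portion of the thesis, and we claim no priority for a gauge-theoretic counterpart of \eqref{E:main}.

\section{Preliminaries}\label{S:prelim}

All links are oriented and ordered, and all homology spheres are integral and oriented. We identify $\SU(2)$ with the unit quaternions in $\CC\oplus\CC\j$ and denote the conjugacy class of $e^{\i a}$ by $\mathbb S(a)$. Our sign conventions are those of \cite{LS}; the right-handed trefoil has signature $-2$.

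\subsection{The Cimasoni--Florens signature}
A C-complex for $L$ is a union of Seifert surfaces for the components which meet only in clasps. We always take it to be connected. Linking numbers of its cycles with their push-offs give matrices $A^\epsilon$, $\epsilon\in\{\pm1\}^m$. For $\omega\in(S^1\setminus\{1\})^m$, the integer $\sigma_L(\omega)$ is the signature of the Hermitian matrix
\[
H(\omega)=\sum_\epsilon\;\prod_{i=1}^m\big(1-\overline\omega_i^{\,\epsilon_i}\big)\,A^\epsilon .
\]
It is a link invariant with $\sigma_L(\overline\omega)=\sigma_L(\omega)$. The matrix $H(\omega)$ is singular exactly when $\Delta_L(\omega)=0$, so $\sigma_L$ is locally constant away from the zeros of $\Delta_L$. These facts are in \cite[Sections 2--4]{CF} (see also \cite{DMO}) and, as noted in the introduction of \cite{CF}, they hold in any homology sphere.

For $L\subset S^3$, let $\nabla_L$ be the Conway potential function. Up to sign and a monomial, it equals $\Delta_L(t_1^2,\dots,t_m^2)$ if $m\ge2$, and $\Delta_L(t_1^2)/(t_1-t_1^{-1})$ if $m=1$. Taking square roots in the upper half-plane, we obtain a real number
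\[
d_L(\omega)=\i^m\,\nabla_L\big(\omega_1^{1/2},\dots,\omega_m^{1/2}\big).
\]
Let $L^k$, $k\in\Z$, be obtained from $L$ by inserting $k$ positive full twists into two parallel, equally oriented strands belonging to $L_i$ and $L_j$, where possibly $i=j$. We use three standard facts about links in $S^3$.

\begin{itemize}
\item[(S1)] Conway's relation \cite{Hartley,Cimasoni}: $\nabla_{L^{k+1}}+\nabla_{L^{k-1}}=(t_it_j+t_i^{-1}t_j^{-1})\,\nabla_{L^k}$.
\item[(S2)] \cite[Lemma 5.7]{CF}: if $d_L(\omega)\neq0$, then
\[
\sigma_L(\omega)\equiv m+\sum_{p<q}\lk(L_p,L_q)-\sign d_L(\omega)\pmod 4.
\]
\item[(S3)] \cite[Section 5]{CF}: if $i\ne j$, the links $L^k$ and $L^{k+1}$ have C-complexes which differ by one clasp, so that one matrix $H(\omega)$ is obtained from the other by adding a row and a column. If $i=j$, they have C-complexes which differ by a full twist in one band, so that the matrix of $L^{k+1}$ is that of $L^k$ minus a positive semidefinite matrix of rank at most one.
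\end{itemize}

\subsection{Moving links between homology spheres}
The next lemma will make these facts available in $Y$, and it will also produce our base case.

\begin{lemma}\label{L:transfer}
Let $Y$ and $Y'$ be homology spheres and $U\subset Y$ a handlebody. Every map $U\to Y'$ is homotopic to an orientation preserving embedding $\iota$ which preserves the linking numbers of disjoint cycles. If each component of a link $L\subset U$ is null-homologous in $U$, then $L$ and $\iota(L)$ have the same Alexander polynomial and the same signature function.
\end{lemma}

\begin{proof}
Embed a spine of $U$ in the given homotopy class and thicken it to an orientation preserving embedding $\iota$. The difference $\lk(\iota x,\iota y)-\lk(x,y)$ depends only on the classes of $x$ and $y$ in $H_1(U)$, and so defines a symmetric bilinear form. Twisting a handle changes a diagonal entry of this form by $\pm1$. Passing one handle through another does the same to a pair of off-diagonal entries. Hence the form can be made zero.

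The components of $L$ bound surfaces in $U$, which can be made into a C-complex inside $U$; see \cite[Lemma 1]{Cimasoni} and \cite[Section 7]{CT}. The embedding $\iota$ preserves its matrices $A^\epsilon$, and hence the signature.

Let $U'$ be the closure of $Y\setminus U$. Loops in $U'$ have zero linking number with each $L_i$, so the universal abelian cover of $Y\setminus L$ is trivial over $U'$. The map $H_1(\partial U)\to H_1(U')$ is onto. By Alexander duality, its kernel $K$ consists of the classes which have zero linking number with all cycles in the interior of $U$. By Mayer--Vietoris, the Alexander module of $L$ is the quotient of $H_1(U\setminus L;\Z[\Z^m])$ by the submodule generated by $K$. Both $K$ and the coefficient system are determined by linking numbers in $U$.
\end{proof}

\subsection{Braids in open books}
Fix an open book on $Y$ with connected binding $O$ and page $F$ of genus $g$. A \emph{closed braid} is a link in $Y\setminus O$ which is positively transverse to the pages. Such open books exist, and every link is isotopic to a closed braid in any one of them \cite{Skora}. A closed braid $L$ meets $F$ in marked points $p_1,\dots,p_n$, and we let $L_{c_l}$ be the component through $p_l$. Its monodromy is a diffeomorphism $\beta$ of $F$ which fixes $\partial F$ and permutes the marked points. We call $\beta$ a \emph{braid} with closure $L$. Since $H_1(Y)=0$, we have
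\[
e(\beta):=\det\big(1-\beta_*\colon H_1(F)\to H_1(F)\big)=\pm1 ,
\]
with $e(\beta)=1$ for $g=0$.

The fundamental group of the punctured page is free on standard generators $\gamma_1,\dots,\gamma_{2g},x_1,\dots,x_n$. The monodromy permutes the meridians $x_l$ up to conjugation and fixes the boundary word $[\gamma_1,\gamma_2]\cdots[\gamma_{2g-1},\gamma_{2g}]\,x_1\cdots x_n$. The group $\pi_1(Y\setminus L)$ is obtained by imposing the relation $\beta(z)=z$ for each generator $z$.

\subsection{The B\'enard--Conway invariant}
Given $\alpha\in(0,\pi)^m$, let
\[
R=\SU(2)^{2g}\times\mathbb S(\alpha_{c_1})\times\dots\times\mathbb S(\alpha_{c_n}).
\]
We regard a point $\rho=(B_1,\dots,B_{2g},X_1,\dots,X_n)$ of $R$ as a representation of the free group, and let $\Phi(\rho)$ be its value on the boundary word. The braid induces a diffeomorphism $\beta\colon R\to R$ which commutes with conjugation and preserves $\Phi$. We compose braids as maps of representation spaces. The positive half twist $\sigma_l$ acts by $(X_l,X_{l+1})\mapsto(X_lX_{l+1}X_l^{-1},X_l)$.

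The diagonal $\Lambda$ and the graph $\Gamma_\beta$ lie in
\[
\mathcal H=\{(\rho,\rho')\in R\times R\mid\Phi(\rho)\Phi(\rho')^{-1}=1\}.
\]
Recall that the image of $d_\rho\Phi$, translated to the Lie algebra, is the orthogonal complement of the Lie algebra of the stabilizer of $\rho$. Thus $\Phi$ is a submersion at irreducible points. Restricting to irreducible $\rho,\rho'$ and dividing by $\SO(3)$, we obtain a manifold $\widehat{\mathcal H}$ with half-dimensional submanifolds $\widehat\Lambda$ and $\widehat\Gamma_\beta$. As in \cite{BC,LS}, orient $R$ as a product, $\Lambda$ and $\Gamma_\beta$ by the first projection, and $\mathcal H$ and the quotients by the base--fiber rule. For admissible $\alpha$, the intersection $\widehat\Lambda\cap\widehat\Gamma_\beta$ is compact by Lemma \ref{L:fox} below.

\begin{definition}\label{D:h}
For admissible $\alpha$, set
\[
h(\beta,\alpha)=\kappa_{g,n}\;e(\beta)\,\big\langle\widehat\Lambda,\widehat\Gamma_\beta\big\rangle_{\widehat{\mathcal H}}\,,
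\]
where $\kappa_{g,n}=\pm1$ is the normalizing sign fixed in Section \ref{S:circle}.
\end{definition}

When $F$ is a disk, the intersection number is by definition the B\'enard--Conway invariant $h_L(\alpha)$. We will check in Section \ref{S:proofs} that $\kappa_{0,n}=1$.

\begin{remark}
The count for a colored link is the count for the underlying ordered link with some of the $\alpha_i$ equal, so Theorem \ref{T:sphere} covers colored links too. Admissibility has to be required of the ordered link, however. For example, the one-variable Alexander polynomial of the $(4,4)$--torus link is $(t-1)(t^4-1)^2\ne0$. Yet the full twist fixes all tuples $(X,X^{-1},X',X'^{-1})$, and letting $X'\to X$ shows that $\widehat\Lambda\cap\widehat\Gamma_\beta$ is non-compact whenever the four angles are equal.
\end{remark}

\section{The invariant as a count of fixed points}\label{S:fixed}

\subsection{Reduction to a circle action}\label{S:circle}
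Put $b=\alpha_{c_n}$ and $N=\{\rho\in R\mid X_n=e^{\i b}\}$. Let $p\colon R\to N$ replace $X_n$ by $e^{\i b}$. The circle $T=U(1)/\{\pm1\}$ acts on $N$ by conjugation. Its fixed points are the reducible representations, and it acts freely on their complement $N^*$. Let $\zeta$ be the vector field generating conjugation by $e^{\i t/2}$.

Write $\Phi=\Psi X_n$, so that $\Psi$ does not involve $X_n$, and define $\mu\colon N\times N\to\RR$ by
\[
\mu(\rho,\rho')=\Re\big(\Psi(\rho')^{-1}\Psi(\rho)\,e^{\i b}\big)-\cos b .
\]
If $\rho\in N$ and $\Phi(\rho')=\Phi(\rho)$, then the last entry of $\rho'$ is $\Psi(\rho')^{-1}\Psi(\rho)e^{\i b}$. Hence $(\rho,\rho')\mapsto(\rho,p(\rho'))$ identifies $\widehat{\mathcal H}$ with an open subset of $\mu^{-1}(0)/T$. It takes $\widehat\Lambda$ to the diagonal $N^*/T$, and $\widehat\Gamma_\beta$ to the graph of the equivariant map
\[
f=p\circ\beta\colon N\to N,\qquad \mu(\rho,f(\rho))=0 .
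\]
The derivative of $\mu$ in the second variable along the diagonal is the invariant $1$--form
\begin{equation}\label{E:eta}
\eta=\sin b\;\big\langle\Psi^{-1}d\Psi,\,\i\big\rangle .
\end{equation}
It has no zeros on $N^*$. Indeed, $\Psi^{-1}d\Phi\,X_n^{-1}=\Psi^{-1}d\Psi+dX_n\,X_n^{-1}$ is onto there, and the second summand takes values in $\CC\j$. The normal bundle of $\widehat\Lambda$ is therefore $(\ker\eta)/T$.

Choose an invariant metric on $N$. On $N^*$, choose an invariant vector field $\n$ and an invariant $1$--form $\vartheta$ with
\begin{equation}\label{E:choices}
\eta(\n)>0,\qquad\vartheta(\zeta)>0 .
\end{equation}
Near the fixed points of $f$ in $N^*$, let $\s(\rho)$ be the projection of $-\exp_\rho^{-1}f(\rho)$ to $\ker\eta$ along $\n$. This section of $(\ker\eta)/T$ represents $\widehat\Gamma_\beta$ in a tubular neighborhood of $\widehat\Lambda$. Orient $N$, and then orient $N^*/T$ and $\ker\eta$ by the splittings $\RR\zeta\oplus\ker\vartheta$ and $\RR\n\oplus\ker\eta$ of the tangent bundle. When the zero set of $\s$ is compact, let $\#(f)$ be the signed count of the zeros of a generic perturbation of $\s$ in $N^*/T$. A transverse zero contributes
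\begin{equation}\label{E:sign}
\sign\det\big(1-d_\rho f+\n\otimes\vartheta\big).
\end{equation}

The numbers $\#(f)$ and $\langle\widehat\Lambda,\widehat\Gamma_\beta\rangle$ differ only in the orientations used for $\widehat\Lambda$ and its normal bundle. Neither choice involves $\beta$, and both vary continuously with the angles of $X_1,\dots,X_n$ in $(0,\pi)^n$. The space $N^*$ is connected, being the complement of a submanifold of codimension at least two. (It is empty if $g=0$ and $n=1$, in which case we put $\kappa_{0,1}=1$.) So the two numbers differ by a sign depending only on $g$ and $n$. We take this sign to be $\kappa_{g,n}$, so that
\begin{equation}\label{E:h}
h(\beta,\alpha)=e(\beta)\,\#(f).
\end{equation}

\subsection{The Alexander polynomial}
The group $H_1(Y\setminus L)$ is free on the meridians. Therefore the reducible fixed points of $f$ are the representations $\rho_\epsilon$ sending the meridians of $L_i$ to $e^{\i\epsilon_i\alpha_i}$, where $\epsilon\in\{\pm1\}^m$ and $\epsilon_{c_n}=1$. The tangent space of $N$ at $\rho_\epsilon$ is $V_0\oplus V$. Here $V_0=H^1(F;\RR)$ is tangent to the reducibles, and $V\cong\CC^{2g+n-1}$ consists of the vectors with all entries in $\CC\j$. The circle acts on $V$ by complex scalars, with $\zeta(v)=\i v$. Hence
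\[
d_{\rho_\epsilon}f=\beta^*\oplus M,\qquad\det(1-\beta^*)=e(\beta),
\]
where $M$ is complex linear. For $g=0$, the next lemma is the familiar relation between the colored Gassner matrices and the Alexander polynomial; compare \cite[Section 4]{BC}.

\begin{lemma}\label{L:fox}
The number $|\det_\CC(1-M)|$ equals $|\Delta_L(\omega^\epsilon)|$ if $m=1$, and $2\sin b\,|\Delta_L(\omega^\epsilon)|$ if $m\ge2$. Consequently, $h(\beta,\alpha)$ is defined and locally constant on the set of admissible $\alpha$.
\end{lemma}

\begin{proof}
Write a tangent vector in the $\CC\j$ directions as $z\mapsto u(z)\j\rho_\epsilon(z)$. Then $u(zz')=u(z)+\rho_\epsilon(z)^2u(z')$. So $d\beta$ acts on such vectors by the Fox Jacobian of $\beta$ evaluated at $\omega^\epsilon$. The relation $\beta(x_n)=x_n$ follows from the others, since $\beta$ fixes the boundary word. Thus $1-M$ is the Alexander matrix of a deficiency one presentation of $\pi_1(Y\setminus L)$, with the column of $x_n$ deleted. Up to a unit, this minor is $\Delta_L$ if $m=1$ and $(t_{c_n}-1)\Delta_L$ if $m\ge2$; see \cite[Section 6]{Fox}.

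If $\Delta_L(\omega^\epsilon)\neq0$, then $1-df$ is invertible at $\rho_\epsilon$. By the implicit function theorem, $\rho_\epsilon$ is an isolated fixed point, locally uniformly in $\alpha$. So the irreducible fixed points over a small closed ball of admissible parameters form a compact set, and the intersection number is constant over the ball.
\end{proof}

\subsection{Markov moves}
To \emph{stabilize} $\beta$, add a fixed marked point $p_{n+1}$ near $\partial F$ with $c_{n+1}=c_n$, and form $\beta'=\sigma_n^{-1}\circ(\beta\times\mathrm{id})$. This joins $L_{c_n}$ by a band to a meridian of the binding, and it does not change the isotopy class of $L$.

\begin{lemma}\label{L:markov}
The number $h(\beta,\alpha)$ is unchanged by stabilization, and by conjugation by any diffeomorphism $\psi$ of $F$ which fixes $\partial F$ and permutes the marked points.
\end{lemma}

\begin{proof}
Neither operation changes $e(\beta)$. The map $\psi\times\psi$ identifies the intersection problems for $\beta$ and $\psi\beta\psi^{-1}$. It preserves the orientation of $\mathcal H$, and it either preserves or reverses the orientations of both $\Lambda$ and $\Gamma_\beta$. This proves the second claim.

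For $\beta'$ we have $N'=R=N\times\mathbb S(b)$. Since $\sigma_n^{-1}$ moves $X_{n+1}=e^{\i b}$ to the $n$--th place, $f'=p\circ\beta$ maps $N'$ into $N$ and restricts to $f$ on $N$. Also, $\mu'$ restricts to $\mu$ on $N\times N$. Use a product metric, and near $N^*$ take $\n'$ to be an extension of $\n$ tangent to the first factor. The projection from $\ker\eta'$ to the tangent space of $\mathbb S(b)$ is onto near $N^*$, with kernel $\ker\eta$ along $N^*$. It sends $\s'$ to $-\exp^{-1}_{X_n}(e^{\i b})$, which vanishes exactly along $N$ and has the identity as its normal derivative. Since $\s'=\s$ along $N$, we get $\#(f')=\#(f)$.
\end{proof}

\section{Inductive step for arbitrary links}\label{S:step}

In this section $\alpha$ is \emph{generic}, meaning that $e^{\i\alpha_1},\dots,e^{\i\alpha_m}$ are algebraically independent over $\mathbb Q$. Call a braid \emph{good} if its closure $L$ has $\Delta_L\ne0$. A generic $\alpha$ is admissible for every good braid, so we may put
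\[
E(\beta)=h(\beta,\alpha)+\frac14\sum_{\epsilon\in\{\pm1\}^m}\sigma_L(\omega^\epsilon).
\]

\begin{theorem}\label{T:step}
Let $\beta_k=\sigma_{n-1}^{2k}\circ\beta$ for $k\in\Z$. If one of the $\beta_k$ is good, then all but at most one are good, and $E$ takes the same value on all the good ones.
\end{theorem}

The proof occupies the next three subsections. Let $L^k$ be the closure of $\beta_k$, and put $i=c_{n-1}$ and $j=c_n$. Given $\epsilon$ with $\epsilon_j=1$, define $a$, $b$ and $\theta\in(-\pi,\pi)$ by
\[
a=\epsilon_i\alpha_i,\qquad b=\alpha_j,\qquad e^{\i\theta}=e^{\i(a+b)} .
\]
Then $\theta/\pi$ is irrational and $\sin a$ has the sign $\epsilon_i$.

\subsection{The change in the signature}
The twisting takes place near an arc joining two strands. A regular neighborhood of the union of this arc with a C-complex for $L^0$, in general position, is a handlebody. It contains all the $L^k$, and their components are null-homologous in it. By Lemma \ref{L:transfer}, the $L^k$ have the same Alexander polynomials, signatures and linking numbers as a family of links in $S^3$ related by full twists. Let $d_k$ be the number $d_L(\omega^\epsilon)$ of the $k$--th link in that family.

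The square roots of the $i$--th and $j$--th entries of $\omega^\epsilon$ in the upper half-plane are $\epsilon_ie^{\i a}$ and $e^{\i b}$. So (S1) reads $d_{k+1}+d_{k-1}=2\epsilon_i\cos\theta\; d_k$, and
\begin{equation}\label{E:sine}
\epsilon_i^k\,d_k=C\sin(k\theta+\varphi)
\end{equation}
for real constants $C$ and $\varphi$. If some $\beta_k$ is good, then $C\ne0$ and at most one $d_k$ vanishes. This proves the first assertion of Theorem \ref{T:step}.

After reindexing, assume from now on that $\beta_0$ and $\beta_k$ are good, with $k>0$. Let $\nu_\epsilon$ be the number of zeros of $\sin(t\theta+\varphi)$ with $0<t<k$.

\begin{lemma}\label{L:signature}
We have
\[
\frac14\sum_\epsilon\big(\sigma_{L^k}(\omega^\epsilon)-\sigma_{L^0}(\omega^\epsilon)\big)=-\sum_{\epsilon:\ \epsilon_j=1}\epsilon_i\,\nu_\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $\epsilon$ with $\epsilon_j=1$, and let $\tilde\sigma_l=\sigma_{L^l}(\omega^\epsilon)-\sum_{p<q}\lk(L^l_p,L^l_q)$. Each twist raises the sum of the linking numbers by one if $i\ne j$, and preserves it if $i=j$. In both cases, (S3) shows that $\tilde\sigma_{l+1}-\tilde\sigma_l$ is $0$ or $-2$ when $d_ld_{l+1}\ne0$, and is $-1$ when exactly one of $d_l,d_{l+1}$ vanishes. In the former situation, the difference is $-2$ exactly when $d_ld_{l+1}<0$, by (S2). Moreover, $d_l=0$ implies $d_{l-1}d_{l+1}<0$. Hence $\tilde\sigma_k-\tilde\sigma_0=-2\nu'$, where $\nu'$ is the number of sign changes in $d_0,\dots,d_k$ with a zero term omitted.

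Consecutive zeros of $\sin(t\theta+\varphi)$ are more than $1$ apart. So \eqref{E:sine} gives $\nu'=\nu_\epsilon$ if $\epsilon_i=1$, and $\nu'=k-\nu_\epsilon$ if $\epsilon_i=-1$. Therefore
\[
\sigma_{L^k}(\omega^\epsilon)-\sigma_{L^0}(\omega^\epsilon)=
\begin{cases}
-2\nu_\epsilon,& i=j,\\
\epsilon_i\,(k-2\nu_\epsilon),& i\ne j.
\end{cases}
\]
The terms $\epsilon_ik$ cancel in the sum over all $\epsilon$ with $\epsilon_j=1$. The sum over $\epsilon_j=-1$ has the same value, because $\sigma_L(\overline\omega)=\sigma_L(\omega)$.
\end{proof}

\subsection{The twist flow}
The equality $X_{n-1}X_n=-1$ would force $\alpha_i+\alpha_j=\pi$, so it never holds on $R$. The principal logarithm $Z=\log(X_{n-1}X_n)$ is thus a smooth function on $R$. Define a flow $\tau_t$ on $R$ by
\[
(X_{n-1},X_n)\longmapsto\big(e^{tZ}X_{n-1}e^{-tZ},\;e^{tZ}X_ne^{-tZ}\big),
\]
leaving the other entries unchanged. The flow commutes with conjugation, preserves $\Phi$ and fixes all reducibles. Its time-one map is $\sigma_{n-1}^2$. Hence the equivariant maps
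\[
f_t=p\circ\tau_t\circ\beta\colon N\to N
\]
satisfy $\mu(\rho,f_t(\rho))=0$, and at integer times they are the maps associated with the braids $\beta_t$. Their reducible fixed points are the $\rho_\epsilon$. Write $d_{\rho_\epsilon}f_t=\beta^*\oplus M_t$ and $D(t)=\det_\CC(1-M_t)$.

\begin{lemma}\label{L:zeros}
The function $D(t)$ is a non-zero constant times $1-e^{2\i(t\theta+\varphi)}$. In particular, it has exactly $\nu_\epsilon$ zeros in $[0,k]$, and they are simple.
\end{lemma}

\begin{proof}
Consider the action of $d_{\rho_\epsilon}\tau_t$ on the complex plane of variations of $(X_{n-1},X_n)$ in the $\CC\j$ directions. It fixes the complex line tangent to the conjugation orbit. It multiplies by $e^{2\i t\theta}$ the line on which the derivative of $X_{n-1}X_n$ vanishes. These lines are distinct because $e^{\i\theta}\ne\pm1$. It follows that $M_t-M_0$ is $e^{2\i t\theta}-1$ times a fixed matrix of rank at most one. Thus $D(t)=P+Qe^{2\i t\theta}$ for some $P,Q\in\CC$.

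By Lemma \ref{L:fox}, $|D(l)|=2\sin b\,|d_l|$ for every integer $l$. By \eqref{E:sine}, this says that
\[
|P+Qz|=|C|\sin b\;\big|1-e^{2\i\varphi}z\big|
\]
for all $z=e^{2\i l\theta}$, and by density for all $z\in S^1$. Taking $z=e^{-2\i\varphi}$ gives $Q=-e^{2\i\varphi}P$, and $P\ne0$ because $C\neq0$.
\end{proof}

\subsection{Bifurcation from the reducibles}
Together with Lemma \ref{L:signature}, the following proposition completes the proof of Theorem \ref{T:step}.

\begin{proposition}\label{P:bifurcation}
We have $h(\beta_k,\alpha)-h(\beta_0,\alpha)=\sum_{\epsilon:\ \epsilon_j=1}\epsilon_i\,\nu_\epsilon$.
\end{proposition}

\begin{proof}
Let $\mathcal Z=\{(t,\rho)\in[0,k]\times N^*\mid f_t(\rho)=\rho\}/T$. It is the zero set of the section of $(\ker\eta)/T$ defined by the family $f_t$. At a point of $\mathcal Z$, consider the linear map $\mathcal L\colon\RR\oplus T_\rho N\to T_\rho N$ given by
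\[
\mathcal L(\dot t,\dot\rho)=-\dot t\,\partial_tf_t(\rho)+(1-d_\rho f_t)\dot\rho+\vartheta(\dot\rho)\,\n .
\]
The sum of the first two terms lies in $\ker\eta$ and is the derivative of the section. So the section is transverse exactly when $\mathcal L$ is onto, and then $\ker\mathcal L$ is identified with the tangent line of $\mathcal Z$. Call $\dot z\in\ker\mathcal L$ positive if, for a positive basis $(\dot z,e_1,e_2,\dots)$ of $\RR\oplus T_\rho N$, the basis $(\mathcal Le_1,\mathcal Le_2,\dots)$ is positive. This orientation of $\mathcal Z$ is the same for all $\n$ and $\vartheta$ satisfying the convex conditions \eqref{E:choices}. At a transverse fixed point of $f_t$, the sign of $dt$ on $\mathcal Z$ is \eqref{E:sign}.

By the implicit function theorem, $\mathcal Z$ can fail to be compact only by accumulating at points $(t_0,\rho_\epsilon)$ with $D(t_0)=0$. We will prove the following.

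\smallskip\noindent
\emph{Claim. Near each such point, $\mathcal Z$ is a single transversely cut out arc which converges to that point. The arc is oriented away from the point if and only if $\epsilon_i\,e(\beta)=1$.}
\smallskip

Given the claim, a perturbation over a compact set makes $\mathcal Z$ an oriented $1$--manifold. Counting its boundary points and ends with the help of Lemma \ref{L:zeros} gives $\#(f_k)-\#(f_0)=e(\beta)\sum\epsilon_i\nu_\epsilon$. By \eqref{E:h}, this is the proposition.

\smallskip\noindent
\emph{Step 1: a first order calculation.} Use the exponential map to identify a neighborhood of $\rho_\epsilon$ equivariantly with a neighborhood of $0$ in $V_0\oplus V$. Write $M$ and $\dot M$ for $M_t$ and its derivative at $t_0$. Since $t_0$ is a simple zero of $D$, the kernel of $1-M$ is spanned by one unit vector $v$, and
\begin{equation}\label{E:simple}
\dot Mv\notin\operatorname{im}(1-M).
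\end{equation}
Let $u\j$ be the $X_{n-1}$--entry of $v$. The vectors $d(\tau_{t_0}\beta)v$ and $v$ in $T_{\rho_\epsilon}R$ can differ only in the last entry, and they have the same image under $d\Phi$. So they are equal. Hence $\dot Mv$ is the image under $dp$ of the derivative along $v$ of the vector field generating $\tau_t$.

To first order in $r$, at the point $rv$ we have $X_n=e^{\i b}$ and
\[
X_{n-1}=e^{\i a}+ru\j,\qquad Z=\i\theta+r\,\frac{\theta}{\sin\theta}\,ue^{-\i b}\j .
\]
The only entry of $\dot Mv$ which can be non-zero is the coefficient of $r$ in $[Z,X_{n-1}]$, namely
\begin{equation}\label{E:Mdot}
2\i\theta u\Big(1-\frac{e^{-\i b}\sin a}{\sin\theta}\Big)\j\;=\;2\i\,\frac{\theta\sin b}{\sin\theta}\,e^{\i a}u\,\j .
\end{equation}
In particular, $u\ne0$ by \eqref{E:simple}.

The form $\eta$ vanishes at $\rho_\epsilon$: on $V$ by invariance, and on $V_0$ because $\Psi$ is locally constant on the reducibles in $N$. So the covector $\ell_0=\lim_{r\to0}\eta_{rv}/r$ exists. Consider a vector whose only non-zero entry is $z\j$, in the place of $X=X_{n-1}$. To first order, it extends to the tangent vector
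\[
\dot X=z\j-r\,\i\,\Re(\bar uz)/\sin a
\]
at $rv$. For this vector $\Psi^{-1}d\Psi=X^{-1}\dot X$, whose $\i$--component is
\[
-r\cot a\,\Re(\bar uz)+r\Im(u\bar z)+O(r^2).
\]
By \eqref{E:eta}, the value of $\ell_0$ on our vector is $-(\sin b/\sin a)\Re(e^{-\i a}\bar uz)$. Substituting $\i$ times \eqref{E:Mdot}, we obtain
\begin{equation}\label{E:key}
\ell_0(\i\dot Mv)=2\,\frac{\theta}{\sin\theta}\,\frac{\sin^2b}{\sin a}\,|u|^2 .
\end{equation}
This number is non-zero and has the sign $\epsilon_i$.

\smallskip\noindent
\emph{Step 2: the arc.} Write $\rho=rw$, where $r\ge0$ and $w$ is a unit vector in $V_0\oplus V$. Let $\partial_2\mu$ be the derivative of $\mu$ in the second variable, and put
\[
G(t,r,w)=\frac{\rho-f_t(\rho)}r,\qquad
\ell(t,r,w)=\frac1r\int_0^1\partial_2\mu\big(\rho,\,\rho+q(f_t(\rho)-\rho)\big)\,dq .
\]
Both are equivariant. They extend smoothly to $r=0$, because $f_t(0)=0$ and $\partial_2\mu(0,0)=0$. The identities $\mu(\rho,\rho)=\mu(\rho,f_t(\rho))=0$ give $\ell(G)=0$. Also $\ell(t_0,0,v)=\ell_0\ne0$. Thus, near the orbit of $(t_0,0,v)$, the map $G$ is a section of the bundle $\ker\ell$, whose rank is $\dim N-1$.

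We have $G(t,0,w)=(1-d_0f_t)w$. For $t=t_0$ this vanishes only on the orbit of $v$, so all zeros of $G$ with $(t,r)$ close to $(t_0,0)$ lie near that orbit. Let $W$ be the orthogonal complement of $\CC v$ in $V_0\oplus V$. Modulo $T$, the tangent space to $\{r=0\}$ at $(t_0,0,v)$ is $\RR\oplus W$, of dimension $\dim N-1$. The derivative of $G$ on it is
\[
(\dot t,\dot w)\longmapsto-\dot t\,\dot Mv+(1-d_0f_{t_0})\dot w .
\]
It is injective by \eqref{E:simple}, and so is an isomorphism onto $\ker\ell_0$. By the implicit function theorem, the zeros of $G$ modulo $T$ form one transversely cut out arc $(t(r),r,w(r))$, with $t(0)=t_0$ and $w(0)=v$. Its points with $r>0$ are irreducible. This proves the first half of the claim.

\smallskip\noindent
\emph{Step 3: the orientation.} Along the arc, $\eta/r\to\ell_0$ and $\zeta/r\to\i v$ as $r\to0$. By \eqref{E:key}, the constant choices $\n=\epsilon_i\,\i\dot Mv$ and $\vartheta=\langle\i v,\cdot\,\rangle$ satisfy \eqref{E:choices} there for small $r$. Use $e_0=r^{-1}\partial_t$ as the basis vector of $\RR$. Then the velocity of the arc tends to $v$, and $\mathcal L$ tends to the map
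\[
v\mapsto0,\qquad -e_0\mapsto\dot Mv,\qquad\i v\mapsto\epsilon_i\,\i\dot Mv,\qquad \dot w\mapsto(1-d_0f_{t_0})\dot w\quad(\dot w\in W).
\]
Let $J$ be the automorphism of $V_0\oplus V$ which equals $1-d_0f_{t_0}$ on $W$ and $\dot M$ on $\CC v$. It equals $1-\beta^*$ on $V_0$ and is complex linear on $V$, so its determinant has the sign $e(\beta)$.

Choose a basis $\mathcal W$ of $W$ for which $(v,\i v,\mathcal W)$ is positive. Then $(v,-e_0,\i v,\mathcal W)$ is a positive basis of $\RR\oplus V_0\oplus V$. The limit of $\mathcal L$ sends $(-e_0,\i v,\mathcal W)$ to $(Jv,\epsilon_iJ(\i v),J\mathcal W)$, a basis of sign $\epsilon_i\,e(\beta)$. So the direction of increasing $r$ is positive exactly when $\epsilon_i\,e(\beta)=1$.
\end{proof}

\subsection{Homotopy invariance}
Call two links \emph{homotopic} if their corresponding components are freely homotopic. Different components are allowed to cross.

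\begin{proposition}\label{P:homotopy}
If two good braids $\beta$ and $\beta'$ in the same open book have closures which are homotopic in $Y$, then $E(\beta)=E(\beta')$.
\end{proposition}

\begin{proof}
Suppose first that the closures are homotopic in $Y\setminus O$. The projection to $S^1$ of the homotopy of each component can be straightened, relative to its ends, to a family of covering maps. By homotopy lifting, we may thus assume that all the curves in the homotopy are positively transverse to the pages. In general position, the homotopy then consists of braid isotopies and crossing changes. A braid isotopy conjugates the monodromy. A crossing change composes it with $\delta^{\pm1}$, where $\delta$ is the full twist along an arc joining two marked points. Such twists are the conjugates of $\sigma_{n-1}^2$. Therefore $\beta'$ is conjugate to a member of a family
\[
\beta(k_1,\dots,k_r)=\delta_1^{k_1}\cdots\delta_r^{k_r}\,\beta,\qquad(k_1,\dots,k_r)\in\Z^r .
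\]
By Lemma \ref{L:markov}, Theorem \ref{T:step} applies along every coordinate line in $\Z^r$.

We show by induction on $r$ that $E$ is constant on the good points of any family with this property. Given two good points, all but at most two integers $k$ leave both points good when substituted for their first coordinates. This substitution does not change $E$, and the two new points lie in a common copy of $\Z^{r-1}$. This completes the induction, so $E(\beta)=E(\beta')$.

For the general case, write $\pi_1(Y\setminus O)=\pi_1(F)\rtimes\langle t\rangle$, where $t$ is the meridian of $O$. Then $\pi_1(Y)$ is the quotient by the normal closure of $t$. Suppose that a component represents $x\in\pi_1(Y\setminus O)$, based at one of its marked points. Any conjugate $t'$ of $t$ is obtained by joining that point to $\partial F$ by a path in $F$. By pushing self-intersections off its initial point, we can take the path to be an embedded arc missing the other marked points. After conjugating the braid to make this arc standard, a stabilization replaces $x$ by $xt'$. It does not affect the classes of the other components, and it preserves $E$ by Lemma \ref{L:markov}.

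Represent corresponding components of the two closures by $x$ and $x'$ with the same image in $\pi_1(Y)$. Then $x^{-1}x'$ is a product of conjugates of $t^{\pm1}$. It can be rearranged as $y\,y'^{-1}$, where $y$ and $y'$ are products of conjugates of $t$. Thus $xy=x'y'$. Doing this for each component, we see that the two braids have stabilizations whose closures are homotopic in $Y\setminus O$.
\end{proof}

\section{The base case}\label{S:base}

\subsection{Model links}
Let $L^\circ\subset S^3$ be the chain of $m$ unknots in which consecutive components form positive Hopf links. It has a contractible C-complex made of $m$ disks, so its signature vanishes. Its Alexander polynomial is $\prod_{1<i<m}(t_i-1)$. A \emph{model link} in $Y$ is a link with the same linking numbers, Alexander polynomial and signature function as $L^\circ$. For knots, a version of the next lemma is due to Austin and Rolfsen \cite{AR}.

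\begin{lemma}\label{L:model}
Every link $L\subset Y$ is homotopic to a model link.
\end{lemma}

\begin{proof}
The group $\pi_1(Y)$ is perfect, so $L_i$ represents a product of some number $g_i$ of commutators. Add $g_i$ small trivial handles to the $i$--th disk of the C-complex of $L^\circ$, and let $U$ be a regular neighborhood of the result. It is a handlebody, and $\pi_1(U)$ is the free product of the groups of the $m$ surfaces. The component $L_i^\circ$ represents the product of the commutators of the standard generators of the $i$--th surface. So there is a map $U\to Y$ taking each $L^\circ_i$ to a loop homotopic to $L_i$. Now apply Lemma \ref{L:transfer}.
\end{proof}

Every $\alpha\in(0,\pi)^m$ is admissible for a model link. By Lemma \ref{L:fox}, its count is independent of $\alpha$. We will compute it at $\alpha=(s,\dots,s)$ with $s$ small.

\subsection{Small meridional angles}

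\begin{lemma}\label{L:trivial}
Let $L$ be a model link. The trivial representation of $\pi_1(Y\setminus L)$ is not a limit of irreducible representations $\rho_l$ in each of which all meridians have the same trace.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\fm_i,\fl_i$ be a commuting meridian and longitude of $L_i$. In homology, $\fl_i=\fm_{i-1}+\fm_{i+1}$, where $\fm_0=\fm_{m+1}=0$. Conjugate so that $\rho_l(\fm_1)\in\CC$, and write $\rho_l=y_l+z_l\j$ with $y_l$ and $z_l$ complex valued. Let $r_l$ and $r_l'$ be the maxima of $|\rho_l-1|$ and $|z_l|$ on a fixed finite generating set. Both are positive by irreducibility. After passing to a subsequence,
\[
(\rho_l-1)/r_l\to v,\qquad z_l/r_l'\to u,
\]
where $v$ and $u$ are non-zero homomorphisms to the additive groups of imaginary quaternions and of complex numbers. For $u$, this follows from $z_l(\gamma\gamma')=y_l(\gamma)z_l(\gamma')+z_l(\gamma)\overline{y_l(\gamma')}$ and $y_l\to1$.

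The vectors $v(\fm_i)$ have equal lengths and the $\fm_i$ generate homology, so no $v(\fm_i)$ is zero. Commuting quaternions have proportional imaginary parts. Hence $v(\fm_{i-1})+v(\fm_{i+1})$ is a real multiple of $v(\fm_i)$. Since $v(\fm_1)\in\RR\i$, induction shows that $v$ takes values in $\RR\i$.

The same proportionality gives $\Im y_l(\fm_i)\,z_l(\fl_i)=\Im y_l(\fl_i)\,z_l(\fm_i)$. Dividing by $r_lr_l'$ and passing to the limit, we get
\[
v(\fm_i)\,\big(u(\fm_{i-1})+u(\fm_{i+1})\big)=v(\fl_i)\,u(\fm_i).
\]
Since $u(\fm_1)=0$, induction gives $u=0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:base}
There are signs $c_{g,n}=\pm1$, depending only on $g$ and $n$, with the following property. If $\beta$ is a braid on $n$ strands in an open book of genus $g$ on $Y$, and its closure is a model link with $m$ components, then
\[
h(\beta,\alpha)=c_{g,n}\,2^{m+1}\lambda(Y).
\]
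\end{proposition}

\begin{proof}
Take $\alpha=(s,\dots,s)$. Any limit of irreducible fixed points of $\beta$ as $s\to0$ is a representation of $\pi_1(Y)$. It is non-trivial by Lemma \ref{L:trivial}, and so it is irreducible because $H_1(Y)=0$. If $g=0$, then $Y=S^3$ and there are no irreducible fixed points for small $s$. Both sides of the formula then vanish, and we put $c_{0,n}=-1$. Assume now that $g\ge1$.

Write $X_l=e^{sP_l}$, with $P_l$ in the sphere $S^2$ of imaginary unit quaternions. This identifies $R$ with $\SU(2)^{2g}\times(S^2)^n$. If $\beta(x_l)=w_l\,x_{\pi(l)}\,w_l^{-1}$, then the braid replaces $P_l$ by $\rho(w_l)P_{\pi(l)}\rho(w_l)^{-1}$. In these coordinates, both $\beta$ and $\Phi$ extend smoothly to $s=0$.

Restrict to the open set where $B=(B_1,\dots,B_{2g})$ is irreducible. There $\Phi$ is a submersion and $\SO(3)$ acts freely, also at $s=0$. We thus have a smooth family of triples $(\widehat{\mathcal H},\widehat\Lambda,\widehat\Gamma_\beta)$ for $0\le s\le s_0$. If $s_0$ is small, the first paragraph shows that our open set contains all irreducible fixed points with $0<s\le s_0$. The union of the intersections over $[0,s_0]$ is compact. This follows from the first paragraph, Lemma \ref{L:fox}, and the fact that the trivial representation of $\pi_1(Y)$ is isolated. So we may compute the intersection number at $s=0$.

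At $s=0$, the map $\Phi$ is the product of commutators, and $\beta$ acts on $B$ by the map $\bar\beta$ induced by the monodromy of the unmarked page. Forgetting the $P_l$ makes $\widehat{\mathcal H}$ a bundle with fiber $(S^2)^n\times(S^2)^n$. Its base is an open set in the space of irreducible characters of the double of $F$. This double is a Heegaard surface for $Y$, formed by two pages. The manifolds $\widehat\Lambda$ and $\widehat\Gamma_\beta$ are subbundles over the spaces $\widehat Q_1$ and $\widehat Q_2$ of irreducible characters of the two handlebodies. Their fibers are the diagonal, and the graph of the permutation $\pi$ composed with rotations of the factors.

Make $\widehat Q_2$ transverse to $\widehat Q_1$ by a compactly supported isotopy of the base, and lift this isotopy to the bundle. Over each intersection point, the intersection number of the fibers is the Lefschetz number of $\pi$ acting on $(S^2)^n$. This is the number of $\pi$--invariant subsets of $\{1,\dots,n\}$, which is $2^m$. Therefore
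\[
\langle\widehat\Lambda,\widehat\Gamma_\beta\rangle=\pm\,2^m\,\langle\widehat Q_1,\widehat Q_2\rangle .
\]
By Casson's definition \cite{AM}, $\pm2\lambda(Y)$ is the quotient of $\langle\widehat Q_1,\widehat Q_2\rangle$ by the intersection number of the diagonal and the graph of $\bar\beta$ in $\SU(2)^{2g}\times\SU(2)^{2g}$. Up to sign, the latter is the Lefschetz number of $\bar\beta$. This equals $e(\beta)$, because the cohomology of $\SU(2)^{2g}$ is the exterior algebra on a copy of $H_1(F)$ in degree three. All the unspecified signs come from orientation conventions which involve only $g$ and $n$. The proposition now follows from Definition \ref{D:h}.
\end{proof}

\subsection{Fixing the overall sign}
Let $\beta$ be a good braid in an open book of genus $g$. By Lemma \ref{L:model}, its closure $L$ is homotopic to a model link. By stabilizing, we can present that model link in the same open book as a braid on $n'$ strands, for any sufficiently large $n'$. Propositions \ref{P:homotopy} and \ref{P:base} then give
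\begin{equation}\label{E:almost}
h(\beta,\alpha)=c_{g,n'}\,2^{m+1}\lambda(Y)-\frac14\sum_\epsilon\sigma_L(\omega^\epsilon)
\end{equation}
for generic $\alpha$. Generic points are dense, and both sides are locally constant on the admissible set. So \eqref{E:almost} holds for all admissible $\alpha$.

\begin{lemma}\label{L:sign}
For each $g\ge1$, we have $c_{g,n'}=-1$ for all sufficiently large $n'$.
\end{lemma}

\begin{proof}
Let $Y$ be $(+1)$--surgery on the right-handed trefoil, so that $\lambda(Y)=1$, and let $K\subset Y$ be the core of the surgery. The knot $K$ has the same exterior and Seifert form as the trefoil. Hence $\pi/2$ is admissible and $\sigma_K(-1)=-2$. The fibration of the exterior gives $Y$ an open book of genus one. Connected sums with the trefoil open book of $S^3$ give open books on $Y$ of every genus $g\ge1$. Present $K$ by a braid $\beta$ in the one of genus $g$. By \eqref{E:almost},
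\[
h(\beta,\pi/2)=4c_{g,n'}+1\in\{5,-3\}
\]
for all large $n'$.

Let $\fm,\fl$ be the meridian and longitude of the trefoil. The irreducible characters of its group form an arc parameterized by $\rho(\fm)=e^{\i\phi}$ with $\pi/6<\phi<5\pi/6$. Along this arc, the central element $\fm^6\fl$ maps to $-1$; see \cite{Klassen}. The Zariski tangent space at each point is $H^1(\Z/2*\Z/3;\operatorname{Ad}\rho)$, of dimension $2+2-3=1$. The meridian $\fm\fl$ of $K$ has trace $-2\cos5\phi$. This function has exactly three zeros on the arc, at $3\pi/10$, $\pi/2$ and $7\pi/10$, and they are simple. So $\widehat\Lambda$ and $\widehat\Gamma_\beta$ meet transversely in three points, and $|h(\beta,\pi/2)|\le3$. Hence $c_{g,n'}=-1$.
\end{proof}

\section{Proof of Theorems \ref{T:sphere} and \ref{T:main} and Corollary \ref{C:main}}\label{S:proofs}

If an admissible $\alpha$ exists, then $\beta$ is good. Theorem \ref{T:main} therefore follows from \eqref{E:almost} and Lemma \ref{L:sign}, with $n'$ large.

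For the open book of $S^3$ with disk pages, we have $h(\beta,\alpha)=\kappa_{0,n}\,h_L(\alpha)$. To prove Theorem \ref{T:sphere}, it remains to see that $\kappa_{0,n}=1$ for $n\ge2$. The right-handed $(2,4)$--torus link is the closure of a braid on $n$ strands for each such $n$. It has $\sigma_L(-1,-1)=-1$, so Theorem \ref{T:main} gives $h(\beta,(\pi/2,\pi/2))=1$. On the other hand, $h_L$ is independent of the braid by \cite{BC}, and $h_L(\pi/2,\pi/2)=1$ for this link by \cite[Section 5]{LS}. Hence $\kappa_{0,n}=1$.

We turn to Corollary \ref{C:main}. Reversing $L_i$ replaces $\omega_i$ by $\omega_i^{-1}$ in the signature \cite[Proposition 2.8]{CF}. This only permutes the terms of \eqref{E:main}, which proves (1).

At $\alpha=(\pi/2,\dots,\pi/2)$, all $2^m$ points $\omega^\epsilon$ equal $(-1,\dots,-1)$, and admissibility means that $\det L\neq0$. By \cite[Proposition 2.5]{CF}, $\sigma_L(-1,\dots,-1)$ is the classical signature of $L$ plus $\sum_{p<q}\lk(L_p,L_q)$. This sum is $\xi(L)$, which proves (2).

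Finally, suppose that the conclusion of (3) fails. Then the irreducible fixed points with $\alpha$ in a small closed ball about $\alpha_0$ form a compact set. The intersection number $\langle\widehat\Lambda,\widehat\Gamma_\beta\rangle$ is thus defined and constant on the whole ball. By \eqref{E:main}, the sum of the signatures is constant on the admissible points of the ball, contrary to the hypothesis. \qed

\begin{thebibliography}{99}

\bibitem{AM}
S.~Akbulut, J.~McCarthy, Casson's Invariant for Oriented Homology 3-Spheres. Princeton University Press, 1990

\bibitem{AR}
D.~Austin, D.~Rolfsen, \emph{Homotopy of knots and the Alexander polynomial}, Canad. Math. Bull. \textbf{42} (1999), 257--262

\bibitem{BC}
L.~B\'enard, A.~Conway, \emph{A multivariable Casson--Lin type invariant}, Ann. Inst. Fourier (Grenoble) \textbf{70} (2020), 1029--1084

\bibitem{Cimasoni}
D.~Cimasoni, \emph{A geometric construction of the Conway potential function}, Comment. Math. Helv. \textbf{79} (2004), 124--146

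\bibitem{CF}
D.~Cimasoni, V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1223--1264

\bibitem{CT}
D.~Cimasoni, V.~Turaev, \emph{A generalization of several classical invariants of links}, Osaka J. Math. \textbf{44} (2007), 531--561

\bibitem{DS}
A.~Daemi, C.~Scaduto, \emph{Unoriented skein exact triangles in equivariant singular instanton Floer theory}. Preprint arXiv:2409.16390

\bibitem{DMO}
C.~W.~Davis, T.~Martin, C.~Otto, \emph{Moves relating C-complexes: a correction to Cimasoni's ``A geometric construction of the Conway potential function''}, Topology Appl. (2021). arXiv:2105.10495

\bibitem{Fox}
R.~H.~Fox, \emph{Free differential calculus. II}, Ann. of Math. \textbf{59} (1954), 196--210

\bibitem{FK}
C.~Frohman, E.~Klassen, \emph{Deforming representations of knot groups in $SU(2)$}, Comment. Math. Helv. \textbf{66} (1991), 340--361

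\bibitem{Goldman}
W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302

\bibitem{Hartley}
R.~Hartley, \emph{The Conway potential function for links}, Comment. Math. Helv. \textbf{58} (1983), 365--378

\bibitem{Herald}
C.~Herald, \emph{Flat connections, the Alexander invariant, and Casson's invariant}, Comm. Anal. Geom. \textbf{5} (1997), 93--120

\bibitem{HK}
M.~Heusener, J.~Kroll, \emph{Deforming abelian $SU(2)$-representations of knot groups}, Comment. Math. Helv. \textbf{73} (1998), 480--498

\bibitem{Klassen}
E.~Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. \textbf{326} (1991), 795--828

\bibitem{Lin}
X.-S.~Lin, \emph{A knot invariant via representation spaces}, J. Differential Geom. \textbf{35} (1992), 337--357

\bibitem{Liu}
Z.~Liu, Multivariable Link Signatures as Casson-Type Invariants. Ph.D. thesis, University of Miami, 2026

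\bibitem{LS}
Z.~Liu, N.~Saveliev, \emph{The B\'enard--Conway invariant of two-component links}, Pacific J. Math. \textbf{341} (2026), 379--401

\bibitem{Murasugi}
K.~Murasugi, \emph{On the signature of links}, Topology \textbf{9} (1970), 283--298

\bibitem{Skora}
R.~Skora, \emph{Closed braids in 3-manifolds}, Math. Z. \textbf{211} (1992), 173--187

\end{thebibliography}

\end{document}
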